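\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\pd}{\partial}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\vp}{\varphi}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\ab}{{\boldsymbol\alpha}}
\newcommand{\be}{{\boldsymbol\beta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}_\theta}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\LL}{\langle}
\newcommand{\RR}{\rangle}
\renewcommand{\d}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
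\newdefinition{rem}{Remark}[section]
\newdefinition{defin}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Continuous Dependence for Anisotropic Degenerate Parabolic-Hyperbolic Equations with Stochastic Forcing: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with anisotropic degenerate parabolic-hyperbolic equations with a heterogeneous flux and multiplicative noise.
A short proof is given of the Chen--Pang theorem on the $L^1$--continuous dependence of stochastic kinetic solutions on the initial data and on the nonlinearities.
The transport and diffusion errors are collected into one spatial divergence, and one subtraction then removes the second solution from the estimate.
The resulting inequality, applied to the pairs $(u,u)$ and $(u,v)$, yields the theorem for Nikolskii data and for $BV$ data together, with coefficient one in front of the initial difference.
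The spatial hypothesis on the flux is taken in the Lipschitz form in which the original proof uses it; an example shows that a bound on the divergence alone does not suffice.
\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

This paper deals with the stability of stochastic kinetic solutions of the Cauchy problem
\begin{equation}\label{eq:u}
\pd_t u+\nabla\cdot\FF(u,\x)=\nabla\cdot(\A(u)\nabla u)+\sigma(u)\dot W,
\qquad u|_{t=0}=u_0,
\end{equation}
for $\x\in\T^d=\R^d/\mathbb{Z}^d$ and $t\in[0,T]$.
Here $\A=\ab\ab^\top$ is a possibly degenerate diffusion matrix with square root $\ab$, and $W$ is a real Brownian motion on a stochastic basis $(\Omega,\mathcal F,\{\mathcal F_t\},\mathbb P)$ satisfying the usual conditions.

The main theorem of Chen--Pang \cite[Theorem 6.1]{CP} bounds $\Ex\int(v-u)_+\,\d\x$ for solutions $u$ and $v$ of two such problems.
It consists of a two-parameter estimate for Nikolskii data and an algebraic rate for $BV$ data.
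We prove both parts (Theorem \ref{thm:main} and Corollary \ref{cor:exp}) from the definition of solutions.
The only results quoted are It\^o's product formula and the Burkholder--Davis--Gundy and Gronwall inequalities.

In \cite{CP}, the flux and diffusion errors are split into ten integrals, most of which are bounded by the unknown distance between $u$ and $v$.
The argument then passes through an $L^1$--stability theorem, the continuity of paths, two mollification estimates, a comparison with a translated equation, and a second round of error estimates for $BV$ data.
The simplification here has two sources.
First, the transport and diffusion errors together have the form
\[
\int f(\xi,\x)\,g(\zeta,\y)\,\nabla_\x\cdot\QQ\;\d\xi\,\d\zeta\,\d\x\,\d\y,
\]
where $f$ and $g$ are the kinetic functions of $u$ and $v$, and $\QQ$ is an explicit deterministic field.
We may therefore replace $f(\xi,\x)$ by $f(\xi,\x)-f(\xi,\y)$ and bound $g$ by one.
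The error is then controlled by the modulus of continuity of $u$ alone, whether or not $u$ is in $BV$.
Second, this modulus is the doubled distance from $u$ to itself, so the same inequality with $v=u$ estimates it.
None of the intermediate results listed above is needed, and the Gronwall inequality is never applied to $v-u$.
The $L^1$--contraction and a fractional $BV$ bound come out as by-products.

The tools have well-known origins.
The doubling of kinetic variables by It\^o's product formula is due to Debussche--Vovelle \cite{DV}; see Dotti--Vovelle \cite{DoV} for the c\`adl\`ag setting and Debussche--Hofmanov\'a--Vovelle \cite{DHV} for degenerate diffusion.
The use of the chain rule to complete a square comes from Chen--Perthame \cite{CPe} and Chen--Karlsen \cite{CK}; see also Cockburn--Gripenberg \cite{CG}.
Error bounds by moduli of continuity go back to Kuznetsov \cite{Kuz} (see also Bouchut--Perthame \cite{BP} and \cite{CK}), and Proposition \ref{prop:diff} is a lemma of that type.
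The subtraction exploits the cancellation behind the commutator lemma of DiPerna--Lions \cite{DL}; see Gess--Smith \cite{GS} for commutators in a stochastic kinetic setting.
It relies on the divergence structure pointed out in \cite[Remark 2.3]{CP}, and it replaces the integration by parts performed there for $BV$ solutions.
Regularity by comparison of a solution with itself appears in \cite{DV} and Chen--Ding--Karlsen \cite{CDK}; see also Karlsen \cite{Kar}.
For fluxes independent of $\x$, continuous dependence was obtained in \cite{CDK} when $\A=0$, and by Chaudhary \cite{Cha} with an additional fractional diffusion, in both cases after a separate $BV$ estimate.

In \S\ref{sec:kin}, we recall the notion of solution.
In \S\ref{sec:frame}, we prove the basic inequality.
In \S\ref{sec:BV}, we apply it to a single equation, and in \S\ref{sec:cd} we deduce the continuous dependence theorem.
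The appendix contains a routine moment bound.
The existence and temporal regularity results in \cite[\S\S7--8]{CP} play no role in that theorem and are not treated here.

\smallskip
We now fix the notation and the hypotheses.
We write $|\x-\y|$ for the distance on $\T^d$ and $D_\x\cdot\FF=\sum_jF^j_{x_j}$ for the divergence at fixed $u$; repeated indices are summed.
For $\kappa\in(0,1]$, an integrable random function $w$ belongs to $N^{\kappa,1}$ if
\[
\Ex\big[|w|_{N^{\kappa,1}}\big]:=\sup_{\h\ne0}|\h|^{-\kappa}\,\Ex\|w(\cdot+\h)-w\|_{L^1}<\infty .
\]
For $\kappa=1$, this quantity is at most $\Ex|w|_{BV}$.
Fix $p\in[1,\infty)$. All initial data are $\mathcal F_0$--measurable and belong to $L^p(\Omega\times\T^d)$.
The coefficients of \eqref{eq:u} satisfy
\begin{align}
|\FF_u(\xi,\x)-\FF_u(\xi,\y)|&\le L|\x-\y|,\label{A1}\\
|\FF_u(\xi,\x)-\FF_u(\zeta,\x)|&\le C_*\big(1+|\xi|^{p-1}+|\zeta|^{p-1}\big)|\xi-\zeta|^{\kappa_1},\label{A2}\\
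|D_\x\cdot\FF(\xi,\x)-D_\y\cdot\FF(\xi,\y)|&\le M\big(1+|\xi|^p\big)|\x-\y|^{\kappa_2},\label{A3}\\
|\sigma(\xi)-\sigma(\zeta)|&\le C_*|\xi-\zeta|^{\lambda},\label{A4}\\
|\ab(\xi)-\ab(\zeta)|&\le C_*|\xi-\zeta|^{\gamma},\label{A5}
\end{align}
with H\"older exponents $\kappa_1,\kappa_2\in(0,1]$ and $\lambda,\gamma\in(\frac12,1]$.
In particular, $|D_\x\cdot\FF_u|\le dL$, and
\begin{equation}\label{A0}
\begin{gathered}
\FF_u\in L^\infty_{\rm loc},\quad D_\x\cdot\FF_u\in L^\infty,\quad \ab,\ \sigma,\ D_\x\cdot\FF\ \text{are continuous},\\
\sigma\ \text{and}\ D_\x\cdot\FF\ \text{grow at most linearly in $u$}.
\end{gathered}
\end{equation}

These are the hypotheses of \cite{CP}, read as they are used there. Two points need to be made explicit.
In place of \eqref{A1}, \cite{CP} lists $D_\x\cdot\FF_u\in L^\infty$, but the proof of \cite[Proposition 3.2]{CP} uses that norm as a Lipschitz constant for $\FF_u(\xi,\cdot)$.
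The two conditions agree for $d=1$; for $d\ge2$, the theorem is false under the divergence bound alone (Remark \ref{rem:lip}).
Also, the power in \eqref{A3} is called $q$ in \cite{CP}, where the $q$th moment is absorbed into the $p$th in Theorem 6.1; this amounts to $q\le p$.

Below, $C_d$ depends only on $d$, and $C$ only on $d$, $p$, and $C_*$.

\section{Stochastic Kinetic Formulation}\label{sec:kin}

Let $H$ be the Heaviside function, and let $\LL\cdot,\cdot\RR$ denote the integral of a product over $\R\times\T^d$.
For coefficients satisfying \eqref{A0}, set
\begin{equation}\label{eq:op}
\begin{aligned}
\cA^u\phi&:=\FF_u\cdot\nabla_\x\phi+\A(\xi):\nabla_\x^2\phi-(D_\x\cdot\FF)\,\phi_\xi\\
&\phantom{:}=\nabla_\x\cdot\big(\FF_u\phi+\A(\xi)\nabla_\x\phi\big)-\pd_\xi\big((D_\x\cdot\FF)\,\phi\big),
\end{aligned}
\end{equation}
where the flux is evaluated at $(\xi,\x)$.

\begin{defin}[Stochastic kinetic solutions]\label{def:sol}
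Let $u\in L^p(\Omega;L^\infty(0,T;L^p(\T^d)))$ be predictable, and put $f_t:=H(\xi-u(\x,t))$ and $f_{0-}:=H(\xi-u_0(\x))$.
Then $u$ is a \emph{kinetic solution} of \eqref{eq:u} if:
\begin{itemize}
\item[(i)] $\UU:=\nabla\cdot\int_0^u\ab(\xi)\,\d\xi\in L^2(\Omega\times\T^d\times[0,T])$.
\item[(ii)] For each $h\in C_b(\R)$, $\nabla\cdot\int_0^uh(\xi)\ab(\xi)\,\d\xi=h(u)\UU$ in $\mathcal D'(\T^d)$ for almost every $(\omega,t)$.
\item[(iii)] For each $\phi\in C_c^\infty(\R\times\T^d)$, the process $\LL f_t,\phi\RR$ is c\`adl\`ag.
\item[(iv)] There is a random measure $m^u\ge0$ on $\R\times\T^d\times[0,T]$ such that $m^u$ and
\[
n^u:=|\UU|^2\,\delta_{u}(\d\xi)\,\d\x\,\d t,\qquad
p^u:=\tfrac12\sigma^2(u)\,\delta_{u}(\d\xi)\,\d\x\,\d t
\]
are almost surely finite and, with $q^u:=m^u+n^u-p^u$, for each such $\phi$,
\begin{equation}\label{eq:kin}
\begin{aligned}
\LL f_t,\phi\RR={}&\LL f_{0-},\phi\RR+\int_0^t\LL f_s,\cA^u\phi\RR\,\d s\\
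&+\int_{[0,t]}\phi_\xi\,\d q^u-\int_0^t\!\!\int\sigma(u)\phi(u,\x)\,\d\x\,\d W
\end{aligned}
\end{equation}
almost surely for all $t\in[0,T]$. Here $\int_{[0,t]}$ is taken over $\R\times\T^d\times[0,t]$.
\end{itemize}
\end{defin}

\begin{rem}
This is \cite[Definition 2.1]{CP} with the kinetic equation integrated in time.
Indeed, testing that equation with $\phi(\xi,\x)\vartheta(t)$ gives \eqref{eq:kin} for almost every $t$, and hence for every $t<T$, since both sides are right-continuous.
The value at $t=T$, which space-time test functions do not detect, is fixed by \eqref{eq:kin}, as in \cite{DoV}.
\end{rem}

The size of $u$ enters the estimates through the finite, nondecreasing function
\[
\hat K(t):=\Ex\int_0^t\big(1+\|u(s)\|_{L^p}^p\big)\,\d s .
\]
It is bounded in terms of the data, since
\begin{equation}\label{eq:mom}
\Ex\|u(t)\|_{L^p}^p\le C_0e^{C_0t}\big(1+\Ex\|u_0\|^p_{L^p}\big)\qquad\text{for $t\in[0,T]$},
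\end{equation}
where $C_0$ depends only on $p$ and the constants in \eqref{A0}. A proof is given in the appendix.

\section{Framework for Continuous Dependence Estimates}\label{sec:frame}

Throughout this section, $u$ is a kinetic solution of \eqref{eq:u} under \eqref{A1}--\eqref{A5}, and $v$ is a kinetic solution of
\begin{equation}\label{eq:v}
\pd_t v+\nabla\cdot\GG(v,\x)=\nabla\cdot(\B(v)\nabla v)+\tau(v)\dot W,\qquad v|_{t=0}=v_0,
\end{equation}
with $\B=\be\be^\top$.
Of $(\GG,\be,\tau)$ we require only \eqref{A0} and the finiteness of
\begin{align*}
\delta_F&:=\|\GG_u-\FF_u\|_{L^\infty},&\delta_A&:=\|\be-\ab\|_{L^\infty},\\
\delta_D&:=\|D_\x\cdot(\GG-\FF)\|_{L^\infty},&\delta_\sigma&:=\|\tau-\sigma\|_{L^\infty}.
\end{align*}
We use the variables $(\xi,\x)$ for $u$ and $(\zeta,\y)$ for $v$, and write
\[
g:=1-H(\zeta-v),\qquad \VV:=\nabla\cdot\int_0^v\be(\zeta)\,\d\zeta,\qquad \d E:=\d\xi\,\d\zeta\,\d\x\,\d\y .
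\]

Let $\theta>0$ and $0<\rho\le1$. In space, we use the even probability density
\[
J_\theta(\z):=c_d\,\theta^{-d}\sum_{\mathbf n\in\mathbb Z^d}\big(1+\theta^{-2}|\z+\mathbf n|_{\R^d}^2\big)^{-d-1}
\]
on $\T^d$. Differentiating and integrating term by term gives
\begin{equation}\label{eq:J}
(\theta+|\z|)|\nabla J_\theta|+\theta^2|\nabla^2J_\theta|\le C_dJ_\theta,\qquad
\int|\z|^\kappa J_\theta\,\d\z\le C_d\theta^\kappa
\end{equation}
for $0<\kappa\le1$.
Pointwise bounds of this kind are also used in \cite{CP}; they require a kernel that does not vanish.
Let $\eta_\rho:=(\cdot)_+*\rho^{-1}\psi(\cdot/\rho)$, where $\psi\le1$ is a smooth even probability density supported in $[-1,1]$, and set
\[
\vp(\xi,\zeta,\x,\y):=\eta_\rho''(\zeta-\xi)J_\theta(\x-\y).
\]
Then
\begin{equation}\label{eq:eta}
\int fg\,\vp\,\d E=\iint\eta_\rho(v(\y)-u(\x))J_\theta(\x-\y)\,\d\x\,\d\y,\qquad r_+\le\eta_\rho(r)\le r_++\rho .
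\end{equation}

The fluxes and diffusion matrices are compared through
\begin{align*}
\QQ&:=\big(\FF_u(\xi,\x)-\GG_u(\zeta,\y)\big)\vp+\big(\ab(\xi)-\be(\zeta)\big)\big(\ab(\xi)-\be(\zeta)\big)^\top\nabla_\x\vp,\\
b&:=D_\x\cdot\FF(\xi,\x)-D_\y\cdot\GG(\zeta,\y).
\end{align*}
On the support of $\vp$, we have $|\xi-\zeta|\le\rho\le1$, so that
\begin{align*}
|\FF_u(\xi,\x)-\GG_u(\zeta,\y)|&\le L|\x-\y|+C(1+|\xi|^{p-1})\rho^{\kappa_1}+\delta_F,\\
|b|&\le M(1+|\xi|^p)|\x-\y|^{\kappa_2}+dL\rho+\delta_D,
\end{align*}
as well as $|\ab(\xi)-\be(\zeta)|\le C_*\rho^\gamma+\delta_A$ and $|\sigma(\xi)-\tau(\zeta)|\le C_*\rho^\lambda+\delta_\sigma$.
With sufficiently large constants, define
\begin{equation}\label{eq:L}
\cL:=C_dL+\cL_0,\qquad
\cL_0:=C\big(\delta_F\theta^{-1}+\delta_D\rho^{-1}+(\delta_A^2+\rho^{2\gamma})\theta^{-2}\big).
\end{equation}
Then \eqref{eq:J}, $|D_\x\cdot\FF_u|\le dL$, and $\eta_\rho''\le\rho^{-1}$ yield the pointwise bounds
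\begin{align}
|\nabla_\x\cdot\QQ|&\le\big(\tfrac12\cL+C\rho^{\kappa_1}\theta^{-1}(1+|\xi|^{p-1})\big)\vp,\label{eq:bQ}\\
|b|\,\vp&\le\big(\cL\rho+M(1+|\xi|^p)|\x-\y|^{\kappa_2}\big)\vp,\label{eq:bb}\\
(\sigma(\xi)-\tau(\zeta))^2\vp&\le C\rho^{-1}\big(\rho^{2\lambda}+\delta_\sigma^2\big)J_\theta(\x-\y).\label{eq:bs}
\end{align}

\subsection{Product Estimate}

For functions $h(\x,\y)$ and $\Phi(\xi,\zeta,\x,\y)$, we abbreviate
\[
\Gamma_\Phi(h):=\iint h(\x,\y)\,\Phi(u(\x),v(\y),\x,\y)\,\d\x\,\d\y .
\]

\begin{prop}\label{prop:prod}
For every $t\in[0,T]$,
\begin{equation}\label{eq:prod}
\Ex\int f_tg_t\,\vp\,\d E\le\Ex\int f_{0-}g_{0-}\,\vp\,\d E+\Ex\int_0^t\big(I^Q+I^b+I^\sigma\big)\,\d s,
\end{equation}
where
\begin{gather*}
I^Q:=\int fg\,\nabla_\x\cdot\QQ\,\d E,\qquad
I^b:=\iiint g\,(b\vp)|_{\xi=u(\x)}\,\d\zeta\,\d\x\,\d\y,\\
I^\sigma:=\tfrac12\Gamma_\vp\big((\sigma(u)-\tau(v))^2\big).
\end{gather*}
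\end{prop}

\begin{proof}
There are four steps. Expectations are taken only at the end.

\smallskip
1. \emph{Two identities.}
We use It\^o's product formula \cite[Ch.~II]{Pro} in the following form.
If $\d X=\d P+a\,\d W$ and $\d Y=\d\tilde P+\tilde a\,\d W$, with $P$ and $\tilde P$ adapted, c\`adl\`ag, and of finite variation, then
\[
\d(XY)=Y\,\d P+X_-\,\d\tilde P+a\tilde a\,\d t+(aY+\tilde aX)\,\d W .
\]
The products of the jumps are included in $Y\,\d P$.

Apply Definition \ref{def:sol}(iii) to a countable dense set of test functions.
Since $0\le f,g\le1$, the paths of $f$ and $g$ are almost surely weak-$*$ c\`adl\`ag in $L^\infty$.
In particular, $f_{s-}$ exists, and it equals $f_s$ for all but countably many $s$.
By \eqref{eq:op}, $\cA^v\phi$ has integral zero, so $g$ satisfies the analogue of \eqref{eq:kin} with the signs of the last two terms reversed.
For $\Phi=\phi(\xi,\x)\tilde\phi(\zeta,\y)$, the product formula thus gives
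\begin{equation}\label{eq:ito}
\begin{aligned}
\int f_tg_t\Phi\,\d E={}&\int f_{0-}g_{0-}\Phi\,\d E+\int_0^t\!\!\int fg\,(\cA^u+\cA^v)\Phi\,\d E\,\d s\\
&+\Sigma^\Phi+\int_0^tZ^\Phi\,\d W,
\end{aligned}
\end{equation}
where
\begin{align*}
\Sigma^\Phi&:=\int_{[0,t]}\LL g_s,\Phi_\xi\RR\,\d q^u-\int_{[0,t]}\LL f_{s-},\Phi_\zeta\RR\,\d q^v-\int_0^t\Gamma_\Phi\big(\sigma(u)\tau(v)\big)\,\d s,\\
Z^\Phi&:=\int\tau(v)\LL f,\Phi|_{\zeta=v(\y)}\RR\,\d\y-\int\sigma(u)\LL g,\Phi|_{\xi=u(\x)}\RR\,\d\x .
\end{align*}
Each bracket integrates over the two variables of its first entry.

If $\phi$ and $\tilde\phi$ are themselves products of functions of their two variables, the chain rule in Definition \ref{def:sol}(ii) says that
\[
\LL f,\alpha_{ik}\pd_{x_i}\phi\RR=\int U_k\,\phi(u,\x)\,\d\x,\qquad
\LL g,\beta_{jk}\pd_{y_j}\tilde\phi\RR=-\int V_k\,\tilde\phi(v,\y)\,\d\y .
\]
Multiplying these and summing over $k$, we find that, for almost every $(\omega,s)$,
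\begin{equation}\label{eq:chain}
\int fg\,\alpha_{ik}(\xi)\beta_{jk}(\zeta)\,\pd_{x_i}\pd_{y_j}\Phi\,\d E=-\Gamma_\Phi(\UU\cdot\VV).
\end{equation}

Every $\Phi\in C_c^\infty$ is a $C^2$--limit of finite sums of such products, supported in a fixed compact set: cut off the partial sums of its Fourier series.
Under this approximation, the stochastic integral converges in $L^2(\Omega)$ and all other terms converge pathwise.
Hence \eqref{eq:ito} and \eqref{eq:chain} hold for every $\Phi\in C_c^\infty$.

\smallskip
2. \emph{Measure terms.}
Fix $\chi\in C_c^\infty(\R;[0,1])$ equal to one near the origin, put $\chi_R:=\chi(\cdot/R)$, and take $\Phi:=\chi_R(\zeta)\vp\ge0$. Then
\begin{equation}\label{eq:sym}
\nabla_\y\Phi=-\nabla_\x\Phi,\qquad\Phi_\xi+\Phi_\zeta=\chi_R'(\zeta)\vp .
\end{equation}
Consequently, uniformly in all the variables,
\begin{align*}
\LL g_s,\Phi_\xi\RR&=-\int\Phi|_{\zeta=v(\y,s)}\,\d\y+O(R^{-1}),\\
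-\LL f_s,\Phi_\zeta\RR&=-\int\Phi|_{\xi=u(\x,s)}\,\d\x+O(R^{-1}).
\end{align*}
Both quantities are at most $\|\chi'\|_{L^\infty}R^{-1}$, and this bound also holds with $f_{s-}$ in place of $f_s$.
As the measures are finite, $m^u$ and $m^v$ contribute at most $o(1)$ to $\Sigma^\Phi$, where $o(1)\to0$ almost surely as $R\to\infty$.
The other measures do not charge countable sets of times, so $f_{s-}$ may be replaced by $f_s$ against them.
Using their explicit form, we obtain
\[
\Sigma^\Phi\le\int_0^t\Gamma_\Phi\Big(\tfrac12(\sigma(u)-\tau(v))^2-|\UU|^2-|\VV|^2\Big)\,\d s+o(1).
\]
Moreover, by \eqref{eq:chain} and \eqref{eq:sym},
\[
-\Gamma_\Phi\big(|\UU|^2+|\VV|^2\big)\le-2\Gamma_\Phi(\UU\cdot\VV)=-2\int fg\,\ab(\xi)\be(\zeta)^\top:\nabla_\x^2\Phi\,\d E .
\]

3. \emph{Divergence form.}
Write $\cA^u$ in the second form of \eqref{eq:op} and $\cA^v$ in the first.
The coefficients of $\cA^v$ do not depend on $(\xi,\x)$, so \eqref{eq:sym} gives
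\begin{align*}
&(\cA^u+\cA^v)\Phi-2\ab(\xi)\be(\zeta)^\top:\nabla_\x^2\Phi\\
&\qquad=\chi_R(\zeta)\big(\nabla_\x\cdot\QQ-\pd_\xi(b\vp)\big)-\chi_R'(\zeta)(D_\y\cdot\GG)\,\vp .
\end{align*}
Also, $-\int f\,\pd_\xi(b\vp)\,\d\xi=(b\vp)|_{\xi=u(\x)}$.
Hence the second and third terms on the right of \eqref{eq:ito} add up to at most
\[
\int_0^t\big(I^Q_R+I^b_R+I^\sigma_R\big)\,\d s-\int_0^t\!\!\int fg\,\chi_R'(\zeta)(D_\y\cdot\GG)\,\vp\,\d E\,\d s+o(1),
\]
where the subscript $R$ means that the factor $\chi_R$ is inserted in the integrand.

\smallskip
4. \emph{The limit $R\to\infty$.}
Where $fg\vp\ne0$, we have $u(\x)\le\xi\le v(\y)+1$.
Together with \eqref{eq:bQ}--\eqref{eq:bs} and $u,v\in L^p$, this shows that the integrals defining $I^Q$, $I^b$, and $I^\sigma$ converge absolutely, also after integration in $(\omega,s)$.
The function $\chi_R'\,D_\y\cdot\GG$ is bounded uniformly in $R\ge1$ and tends to zero pointwise.
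By dominated convergence, the last display tends almost surely to $\int_0^t(I^Q+I^b+I^\sigma)\,\d s$.

Finally, $Z^\Phi\to Z^\vp$ and $|Z^\Phi|\le\|\sigma(u)\|_{L^1}+\|\tau(v)\|_{L^1}\in L^1(\Omega;L^2(0,T))$.
The Burkholder--Davis--Gundy inequality \cite[Ch.~IV]{Pro} bounds $\Ex|\int_0^tZ\,\d W|$ by a universal multiple of $\Ex\|Z\|_{L^2(0,t)}$.
The stochastic integrals, which have mean zero, therefore converge in $L^1(\Omega)$, and their limit has mean zero.
We pass to the limit in \eqref{eq:ito} along an almost surely convergent subsequence, using Fatou's lemma on the left, and take expectations.
\end{proof}

\subsection{Difference Estimate}

For random functions $w$ and $\tilde w$ on $\T^d$, define
\[
\cD(w,\tilde w):=\Ex\iint(\tilde w(\y)-w(\x))_+J_\theta(\x-\y)\,\d\x\,\d\y .
\]
Since $J_\theta$ is even, $2\cD(w,w)=\Ex\iint|w(\x)-w(\y)|J_\theta(\x-\y)\,\d\x\,\d\y$ is an averaged modulus of continuity.
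Adding and subtracting $w(\y)$ gives
\begin{equation}\label{eq:tri}
\Big|\cD(w,\tilde w)-\Ex\int(\tilde w-w)_+\,\d\x\Big|\le\cD(w,w).
\end{equation}

\begin{prop}\label{prop:diff}
For every $t\in[0,T]$,
\begin{equation}\label{eq:key}
\begin{aligned}
\cD(u(t),v(t))\le{}&\cD(u_0,v_0)+\cL\int_0^t\cD(u(s),u(s))\,\d s\\
&+C_dM\theta^{\kappa_2}\hat K(t)+(1+\cL t)\rho+\cR,
\end{aligned}
\end{equation}
where $\cR:=C\rho^{\kappa_1}\theta^{-1}\hat K(t)+Ct\rho^{-1}\big(\rho^{2\lambda}+\delta_\sigma^2\big)$.
\end{prop}

\begin{proof}
The function $f(\xi,\y)g(\zeta,\y)$ does not depend on $\x$, and $\int\nabla_\x\cdot\QQ\,\d\x=0$. Therefore
\[
I^Q=\int\big(f(\xi,\x)-f(\xi,\y)\big)\,g(\zeta,\y)\,\nabla_\x\cdot\QQ\,\d E ,
\]
the subtracted integral being absolutely convergent as in Step 4 above.
Now $|f(\xi,\x)-f(\xi,\y)|$ is the indicator of the interval between $u(\x)$ and $u(\y)$.
We bound $g$ by one, use \eqref{eq:bQ}, and integrate in $\zeta$ and then in $\xi$:
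\[
\Ex I^Q\le\cL\,\cD(u,u)+C\rho^{\kappa_1}\theta^{-1}\,\Ex\big(1+\|u\|^p_{L^p}\big).
\]
Integrating \eqref{eq:bb} and \eqref{eq:bs}, with the help of \eqref{eq:J}, gives
\[
I^b\le\cL\rho+C_dM\theta^{\kappa_2}\big(1+\|u\|_{L^p}^p\big),\qquad
I^\sigma\le C\rho^{-1}\big(\rho^{2\lambda}+\delta_\sigma^2\big).
\]
Insert these three bounds into \eqref{eq:prod} and use \eqref{eq:eta}.
\end{proof}

\section{Fractional $BV$ and $L^1$--Stability Estimates}\label{sec:BV}

If $u$ and $v$ solve the same equation, the four $\delta$'s vanish.
Since $\lambda>\frac12$, letting $\rho\to0$ in \eqref{eq:key} leaves
\begin{equation}\label{eq:same}
\cD(u(t),v(t))\le\cD(u_0,v_0)+C_dL\int_0^t\cD(u(s),u(s))\,\d s+C_dM\theta^{\kappa_2}\hat K(t).
\end{equation}

\begin{thm}[Fractional $BV$ estimate]\label{thm:BV}
Let $u$ be a kinetic solution of \eqref{eq:u} under \eqref{A1}--\eqref{A5}. For all $\theta>0$ and $t\in[0,T]$,
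\begin{equation}\label{eq:mod}
\cD(u(t),u(t))\le e^{C_dLt}\big(\cD(u_0,u_0)+C_dM\theta^{\kappa_2}\hat K(t)\big).
\end{equation}
If $u_0\in N^{\kappa,1}$ with $\kappa\ge\kappa_2$, the right-hand side is at most $\theta^{\kappa_2}N(t)$, where
\begin{equation}\label{eq:N}
N(t):=C_de^{C_dLt}\big(M\hat K(t)+\Ex\big[|u_0|_{N^{\kappa,1}}\big]\big).
\end{equation}
\end{thm}

\begin{proof}
Take $v=u$ in \eqref{eq:same}. The function $\cD(u(s),u(s))\le\Ex\|u(s)\|_{L^1}$ is integrable in $s$, so the Gronwall inequality gives \eqref{eq:mod}.
On the torus, $|\z|^\kappa\le C_d|\z|^{\kappa_2}$, so \eqref{eq:J} gives $\cD(u_0,u_0)\le C_d\theta^{\kappa_2}\Ex[|u_0|_{N^{\kappa,1}}]$.
\end{proof}

The following consequences are not used in \S\ref{sec:cd}. They correspond to \cite[Theorems 4.1 and 5.1]{CP}.

\begin{cor}
Let $u$ and $v$ be kinetic solutions of the equation in \eqref{eq:u}, with data $u_0$ and $v_0$. Then
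\[
\Ex\int(v(t)-u(t))_+\,\d\x\le\Ex\int(v_0-u_0)_+\,\d\x .
\]
If $u_0\in N^{\kappa,1}$ with $\kappa\ge\kappa_2$, then also $\Ex\big[|u(t)|_{N^{\kappa_2,1}}\big]\le C_dN(t)$.
\end{cor}

\begin{proof}
Translations are continuous in $L^1(\Omega\times\T^d)$, so $\cD(u_0,u_0)\to0$ as $\theta\to0$.
By \eqref{eq:mod}, $\cD(u(s),u(s))\to0$ uniformly in $s$. The first claim now follows from \eqref{eq:same} and \eqref{eq:tri}.

For the second, $w(\h):=\Ex\|u(\cdot+\h,t)-u(\cdot,t)\|_{L^1}$ satisfies $w(\h)\le w(\z)+w(\h-\z)$.
Integrate this against $J_\theta(\z)$ with $\theta=|\h|$.
The gradient bound in \eqref{eq:J} implies $J_\theta(\z)\le C_dJ_\theta(\h-\z)$, whence $w(\h)\le C_d\cD(u(t),u(t))$.
\end{proof}

\section{Continuous Dependence Estimate}\label{sec:cd}

In this section, $C_T$ may depend on $T$, $d$, $p$, the constants in \eqref{A1}--\eqref{A5}, those in \eqref{A0} for both equations, and upper bounds for $\Ex\|(u_0,v_0)\|^p_{L^p}$ and $\Ex[|u_0|_{N^{\kappa,1}}]$.
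It does not depend on $t$, $\rho$, or $\theta$.

\begin{thm}[Continuous dependence]\label{thm:main}
Let $u$ be a kinetic solution of \eqref{eq:u} under \eqref{A1}--\eqref{A5}, with $u_0\in L^p\cap N^{\kappa,1}$ and $\kappa\ge\kappa_2$.
Let $v$ be a kinetic solution of \eqref{eq:v} with $v_0\in L^p$, where $(\GG,\be,\tau)$ satisfies \eqref{A0} and $\delta_F,\delta_A,\delta_D,\delta_\sigma$ are finite.
Then, for all $t\in[0,T]$, $\theta>0$, and $\rho\in(0,1]$,
\begin{equation}\label{eq:main}
\begin{aligned}
\Ex\int(v(t)-u(t))_+\,\d\x\le{}&\Ex\int(v_0-u_0)_+\,\d\x+(1+\cL t)\big(\rho+3\theta^{\kappa_2}N(t)\big)\\
&+C\rho^{\kappa_1}\theta^{-1}\hat K(t)+Ct\rho^{-1}\big(\rho^{2\lambda}+\delta_\sigma^2\big),
\end{aligned}
\end{equation}
with $\cL$ and $N(t)$ given by \eqref{eq:L} and \eqref{eq:N}.

In particular, if $u_0\in L^p\cap BV$ and $\kappa_2=1$, then, for every $\mu\in(0,\kappa_1)$ and $t\in[0,T]$,
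\begin{equation}\label{eq:rate}
\Ex\int(v(t)-u(t))_+\,\d\x\le\Ex\int(v_0-u_0)_+\,\d\x+C_T\big(\delta_F+\delta_A+(\delta_\sigma+\delta_D)^\mu\big)^r,
\end{equation}
where $r:=\min\{\frac{\kappa_1}\mu-1,\,\frac{2\lambda-1}\mu,\,1,\,\frac1\mu\}$.
\end{thm}

\begin{proof}
1. \emph{General estimate.}
By Theorem \ref{thm:BV}, the quantities $\cD(u_0,u_0)$, $C_dM\theta^{\kappa_2}\hat K(t)$, and $\cD(u(s),u(s))$ for $s\le t$ are all at most $\theta^{\kappa_2}N(t)$.
Insert this into \eqref{eq:key}, and apply \eqref{eq:tri} to the pairs $(u_0,v_0)$ and $(u(t),v(t))$. This is \eqref{eq:main}.

\smallskip
2. \emph{Choice of parameters.}
Put $\delta:=\delta_F+\delta_A+(\delta_\sigma+\delta_D)^\mu$.
If $\delta\ge1$, then \eqref{eq:rate} follows from \eqref{eq:mom} for $u$ and $v$.
Otherwise, take $\theta\in(\delta,1]$ and $\rho=\theta^{1/\mu}\le\theta$.
Then $\delta_F,\delta_A\le\theta$ and $\delta_\sigma,\delta_D\le\rho$, so that $\cL\le C_T(1+\rho^{2\gamma}\theta^{-2})$.
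Since $2\gamma>1\ge\kappa_1$, the error terms in \eqref{eq:main} are at most
\[
C_T\big(\theta+\rho^{2\gamma}\theta^{-1}+\rho^{\kappa_1}\theta^{-1}+\rho^{2\lambda-1}+\rho\big)\le C_T\theta^r .
\]
Let $\theta\downarrow\delta$.
\end{proof}

Estimate \eqref{eq:rate} is the second assertion of \cite[Theorem 6.1]{CP}, with the same exponent and with coefficient one in front of the initial difference.
The first assertion is written there with an exponential factor, and follows from \eqref{eq:main} by elementary inequalities.

\begin{cor}[Exponential form]\label{cor:exp}
Let $u$ and $v$ be as in the first part of Theorem \ref{thm:main}.
Let $\tilde J_\theta$ be any probability density supported in $\{|\z|\le\theta\}$, and set $I^0:=\Ex\iint\eta_\rho(v_0(\y)-u_0(\x))\tilde J_\theta(\y-\x)\,\d\x\,\d\y$.
Then, for all $t\in(0,T]$ and all $\rho,\theta>0$,
\begin{equation}\label{eq:exp}
\begin{aligned}
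&\Ex\int(v(t)-u(t))_+\,\d\x\le c(t)\Big(\rho+\theta^{\kappa_2}\big(M\hat K(t)+\Ex\big[|u_0|_{N^{\kappa,1}}\big]\big)\Big)\\
&\qquad+e^{\cL_0t}\Big(I^0+\big(\rho^{\kappa_1}\theta^{-1}+\theta^{\kappa_2}\big)\hat K(t)+Ct\rho^{-1}\big(\rho^{2\lambda}+\delta_\sigma^2\big)\Big),
\end{aligned}
\end{equation}
where $c(t)=C_T(1+|\log t|)$.
\end{cor}

\begin{proof}
For $\rho>1$, use \eqref{eq:mom}. Let $\rho\le1$.
As in \eqref{eq:tri}, $\Ex\int(v_0-u_0)_+\,\d\x\le I^0+\theta^{\kappa_2}N(t)$.
Apply \eqref{eq:main} with $C\theta$ in place of $\theta$, where $C\ge1$ is the coefficient of $\rho^{\kappa_1}\theta^{-1}\hat K(t)$.
This turns that coefficient into one and does not increase $\cL$.
The inequality $1+a\le e^a$ gives
\[
1+\cL t\le C_dLT+\log(1/\varepsilon)+\varepsilon e^{\cL_0t}\qquad\text{for every $\varepsilon>0$}.
\]
Choose $\varepsilon:=t/(1+3CN(T))$. Since $\hat K(t)\ge t$ and $\rho\le\rho^{2\lambda-1}$, we have
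$\varepsilon(\rho+3C\theta^{\kappa_2}N(t))\le t\rho^{2\lambda-1}+\theta^{\kappa_2}\hat K(t)$, and \eqref{eq:exp} follows.
\end{proof}

In the notation of \cite{CP}, $M\hat K$ is $\hat K_1$.
The estimate stated there has further nonnegative terms in the exponents and includes the moment of $v$ in $\hat K$, so it is implied by \eqref{eq:exp}.

\begin{rem}
The dependence of the constant $c(t)$ on $t$ is left unspecified in \cite{CP}.
Unlike the constants in Theorem \ref{thm:main}, it cannot remain bounded as $t\to0$.
Take $d=1$, all H\"older exponents equal to one, $G=\frac1{2\pi}\cos2\pi x$, and all other coefficients zero.
Let $u=0$ and $v=-\rho+t\sin2\pi x$, so that $I^0=M=0$.
Fix $k>0$, and put $t=k\rho$ and $\theta=\sqrt\rho$.
The left-hand side of \eqref{eq:exp} is at least $(\frac k\pi-1)\rho$, while its second line is $O(\rho^{3/2})$ as $\rho\to0$.
Hence $\liminf_{t\to0}c(t)\ge\frac k\pi-1$ for every $k$.
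\end{rem}

\begin{rem}\label{rem:lip}
Condition \eqref{A1} cannot be replaced by $D_\x\cdot\FF_u\in L^\infty$.
Take $d=2$, no diffusion, no noise, $u_0=v_0=\sin2\pi x_1$, $\delta=4^{-k}$, and
\[
\FF=u\,(a(x_2),0),\qquad\GG=u\,(a(x_2),\delta),\qquad a(y):=\sum_{n\ge1}2^{-n}\sin(2\pi4^ny).
\]
Both fluxes are divergence-free in $\x$, and \eqref{A2}--\eqref{A0} hold uniformly in $k$, with all H\"older exponents equal to one.
The functions
\[
u=\sin2\pi\big(x_1-ta(x_2)\big),\qquad v=\sin2\pi\Big(x_1-\int_0^ta(x_2-\delta s)\,\d s\Big)
\]
are kinetic solutions with zero defect measures.
Indeed, they are smooth solutions when $a$ is replaced by a partial sum, and \eqref{eq:kin} passes to the uniform limit.

Let $w:=a-\int_0^1a(\cdot-\delta s)\,\d s$.
The average annihilates the $k$th term of the series, so $\int w(y)\sin(2\pi4^ky)\,\d y=2^{-k-1}$.
Also, $\|w\|_{L^\infty}\le\frac12$ for large $k$. At $t=1$, therefore,
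\[
\int(v-u)_+\,\d\x=\frac2\pi\int|\sin\pi w(y)|\,\d y\ge\|w\|_{L^1}\ge\tfrac12\sqrt\delta ,
\]
whereas \eqref{eq:rate} with $\mu=\frac12$ would give $O(\delta)$.
The same example serves for $d>2$.
\end{rem}

\appendix
\section{The Moment Bound}

We prove \eqref{eq:mom} under \eqref{A0}.
The convex function $S(\xi):=(1+\xi^2)^{p/2}$ satisfies $(1+|\xi|)|S'|+(1+\xi^2)S''\le C_0S$.
Define $S_k$ by $S_k''=\chi_kS''$, $S_k'(0)=0$, and $S_k(0)=1$.
Then $S_k'$ is bounded, $|S_k'|\le|S'|$, $1\le S_k\le S$, and $S_k\to S$ pointwise.

Take $\phi(\xi):=\chi_R(\xi)S_k'(\xi)$ in \eqref{eq:kin}.
Up to an additive constant, $-\LL f,\phi\RR$ equals $\int\!\int_0^u\phi\,\d\xi\,\d\x$.
Since $\int D_\x\cdot\FF_u\,\d\x=0$,
\[
|\LL f,\cA^u\phi\RR|=\Big|\int\Big((D_\x\cdot\FF)(u,\x)\,\phi(u)-\int_0^u(D_\x\cdot\FF_u)\,\phi\,\d\xi\Big)\d\x\Big|\le C_0\int S(u)\,\d\x .
\]
For fixed $k$, we have $\phi'=\chi_RS_k''+O(R^{-1})$. As $m^u,n^u\ge0$ and all the measures are finite,
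\[
-\int_{[0,t]}\phi'\,\d q^u\le\int_{[0,t]}S''\,\d p^u+o(1)\le C_0\int_0^t\!\!\int S(u)\,\d\x\,\d s+o(1).
\]
The stochastic integrand is bounded by $\|S_k'\|_{L^\infty}\|\sigma(u)\|_{L^1}$.
We let $R\to\infty$ and take expectations, as in Step 4 of the proof of Proposition \ref{prop:prod}, and then let $k\to\infty$ by Fatou's lemma:
\[
\Ex\int S(u(t))\,\d\x\le\Ex\int S(u_0)\,\d\x+C_0\int_0^t\Ex\int S(u(s))\,\d\x\,\d s .
\]
The last integral is finite by Definition \ref{def:sol}, and the Gronwall inequality gives \eqref{eq:mom}.

\end{document}
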